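# Short proofs of the Shafer–Sorbi theorems on closed degrees and degrees of enumerability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafer and Sorbi proved that a degree of enumerability is compact exactly when it is cototal, and that some nonzero degree of enumerability bounds no nonzero closed Medvedev degree. We give short, self-contained proofs. For the first theorem, the compact set is a product of finite sets read off from the axioms of an enumeration operator. For the second, the left cut of a generic real is an example. We also prove their two other main results.

## 1. Introduction

For nonempty $A\subseteq\omega$, let $\mathcal E_A=\{f\in\omega^\omega:\operatorname{ran}f=A\}$. The Medvedev degree of $\mathcal E_A$ is a *degree of enumerability*. A Medvedev degree is *closed*, *compact* or *countable* if it contains a subset of $\omega^\omega$ with that property.

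A set $A$ is *cototal* if $A\le_e\overline A$, where $\overline A$ is its complement. An enumeration degree is cototal if it contains a cototal set. A set $A$ is *quasiminimal* if it is not c.e. and every total function $h$ with $\operatorname{graph}h\le_e A$ is computable.

The main results of Shafer and Sorbi are Theorems 17, 22 and 19 and Proposition 6 of [SS].

**Theorem (Shafer–Sorbi).**

- **(A)** For nonempty $A$, the degree of $\mathcal E_A$ is compact if and only if $A$ has cototal enumeration degree.
- **(B)** Some nonzero degree of enumerability bounds no nonzero closed degree.
- **(C)** There is a quasiminimal $A$ such that the degree of $\mathcal E_A$ is compact. This degree is therefore closed and nonzero, and bounds no nonzero degree of a singleton.
- **(D)** The degree of $\mathrm{DNR}_2$, the set of $\{0,1\}$-valued diagonally noncomputable functions, is nonzero, closed, meet-irreducible and not countable. It bounds no nonzero degree of enumerability.

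### Previous proofs

The simplest proofs of (A) and (B) that I know of are the following.

The proof of (A) in [SS] rests on McCarthy's theorem [M] that the cototal degrees are the degrees of uniformly e-pointed binary trees. Starting from a cototal degree, McCarthy first finds the complement of a maximal antichain in that degree, and then builds a tree from the antichain. Shafer and Sorbi translate between such trees and compact mass problems. In the converse direction, they extract a finitely branching e-pointed tree from the compact problem. They then either recode it as a binary tree and apply [M], or use the characterization of cototality by the skip operator from [AGK+].

For (B), they construct a non-c.e. set $A$ such that every leafless tree $T\le_e A$ has a leafless c.e. subtree. The construction forces with triples consisting of a finite string and two computable sets. A further lemma passes from closed sets to trees.

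### What is new

The contribution is the proofs of (A) and (B).

1. **Cototal implies compact.** One formula turns any operator witnessing $A\le_e\overline A$ into a compact subset of $\mathcal E_A$ equivalent to $\mathcal E_A$. No coding into antichains is needed. The idea of choosing an element from each of a list of finite sets goes back to McCarthy's treatment of pairs of comparable strings. The observation here is that it applies directly to the axioms of the operator.
2. **Compact implies cototal.** As in the earlier proofs, compactness supplies a finite bound. We apply it directly to the Medvedev reduction and write down a cototal set. This removes the trees, the branching bounds and the skip operator.
3. **The nonbounding theorem.** We replace the construction by a familiar family of sets: $\{q\in\mathbb Q:q<x\}$ witnesses (B) for comeagerly many reals $x$. To my knowledge this statement is new. Left cuts are a known source of strongly quasiminimal degrees; see Kihara, Ng and Pauly [KNP].

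Parts (C) and (D) are included for completeness, with no claim of novelty. As [SS] notes, (C) follows from (A) and the existence of quasiminimal cototal sets, which is due to Gutteridge [G] (see also [S, AGK+]). We prove that existence by the standard genericity argument. For (D) we follow [SS], using the Baire category theorem in place of the results on $\Pi^0_1$ classes cited there.

### Conventions

We write $\mathcal P\le_s\mathcal Q$ if some Turing functional is total on $\mathcal Q$ and maps it into $\mathcal P$. A problem has degree zero exactly when it has a computable member. For a string $\sigma$, let $\Phi(\sigma)$ be the finite string that the functional $\Phi$ outputs from $\sigma$ in $|\sigma|$ steps. This map is computable and monotone, and $\Phi(f)=\bigcup_k\Phi(f{\restriction}k)$. The set of infinite extensions of $\sigma$ is $[\sigma]$.

An *enumeration operator* is a c.e. set $\Gamma$ of *axioms* $(n,D)$, where $D$ is a finite set given by its canonical index. Put
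$$\Gamma(X)=\{n:(n,D)\in\Gamma\text{ for some }D\subseteq X\}.$$
Then $A\le_e X$ means that $A=\Gamma(X)$ for some $\Gamma$. We identify $\omega^2$ and $\mathbb Q$ with $\omega$ by standard computable bijections.

We use the basic facts that $A\le_e B$ if and only if $\mathcal E_A\le_s\mathcal E_B$ for nonempty $A,B$, and that $\mathcal E_{\operatorname{graph}h}\equiv_s\{h\}$ for total $h$; see [R]. Note also that the finite initial segments of members of $\mathcal E_A$ are exactly the strings in $A^{<\omega}$.

## 2. Proof of (A)

### Cototal implies compact

Replacing $A$ by a set of the same enumeration degree, we may assume that $A$ is nonempty and cototal. (For the least degree, take $A=\omega$.) Write $A=\Gamma(\overline A)$, and list the axioms of $\Gamma$ computably as $(n_i,D_i)_{i\in\omega}$, allowing repetitions. Put
$$F_i=\{n_i\}\cup D_i,\qquad \mathcal K=\prod_{i\in\omega}(F_i\cap A).$$
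As a product of finite sets, $\mathcal K$ is compact.

*Every $F_i$ meets $A$*, because if $D_i$ misses $A$, then $n_i\in\Gamma(\overline A)=A$. Given an enumeration of $A$, we can therefore output at position $i$ the first enumerated element that lies in $F_i$. This shows that $\mathcal K\le_s\mathcal E_A$.

*Every $n\in A$ is the only element of some factor.* Indeed, $n\in\Gamma(\overline A)$ gives an $i$ with $n_i=n$ and $D_i\cap A=\emptyset$, so $F_i\cap A=\{n\}$. Hence every member of $\mathcal K$ has range exactly $A$. Thus $\mathcal K\subseteq\mathcal E_A$, and the identity shows that $\mathcal E_A\le_s\mathcal K$. ∎

### Compact implies cototal

Suppose that $\mathcal E_A\equiv_s\mathcal C$ with $\mathcal C$ compact. Let $\Phi$ be the composite of the two reductions $\mathcal E_A\to\mathcal C\to\mathcal E_A$, and let $\mathcal K$ be the image of $\mathcal C$ under the second. Then $\mathcal K$ is compact by continuity, and
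$$\Phi(\mathcal E_A)\subseteq\mathcal K\subseteq\mathcal E_A.$$
Put
$$B=\{(n,k): n\notin\operatorname{ran}(\Phi(f){\restriction}k)\text{ for some }f\in\mathcal E_A\}.$$
Then $B\le_e A$: enumerate $(n,k)$ on finding $\sigma\in A^{<\omega}$ such that $\Phi(\sigma)$ has length at least $k$ and $n$ is not among its first $k$ entries.

If $n\notin A$, then $(n,k)\in B$ for every $k$. If $n\in A$, the open sets $\{g:n\in\operatorname{ran}(g{\restriction}k)\}$ increase with $k$ and cover $\mathcal K$. By compactness one of them contains $\mathcal K$, and for that $k$ we have $(n,k)\notin B$. Therefore
$$n\in A\iff \exists k\ \,(n,k)\in\overline B.$$
It follows that
$$A\oplus B\ \equiv_e\ A\ \le_e\ \overline B\ \le_e\ \overline{A\oplus B}.$$
So $A\oplus B$ is a cototal set in the enumeration degree of $A$. ∎

## 3. Proof of (B)

For $x\in\mathbb R$, let $L_x=\{q\in\mathbb Q:q<x\}$. By the Baire category theorem, (B) follows from the next statement.

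**Proposition 1.** *For comeagerly many $x\in\mathbb R$, the set $L_x$ is not c.e. and every closed $\mathcal C\le_s\mathcal E_{L_x}$ has a computable member.*

*Proof.* For each Turing functional $\Phi$, let $N_\Phi$ be the set of reals $x$ such that $\Phi$ is total on $\mathcal E_{L_x}$ and maps it into some closed set with no computable member. There are only countably many functionals, and only countably many $x$ with $L_x$ c.e. So it suffices to show that each $N_\Phi$ is nowhere dense.

Suppose instead that $N_\Phi$ is dense in a nonempty open interval, and fix a rational $b$ in that interval.

*The points of $N_\Phi$ below $b$ give a computable output.* Let $\sigma\in L_b^{<\omega}$. Choose $y\in N_\Phi$ below $b$ and above every entry of $\sigma$. Then $\sigma$ extends to an enumeration of $L_y\subseteq L_b$, and $\Phi$ is total on this enumeration. Hence $\sigma$ has an extension $\tau\in L_b^{<\omega}$ with $|\Phi(\tau)|>|\Phi(\sigma)|$. Since $L_b$ is computable, we can find such a $\tau$ from $\sigma$ by search, without knowing $y$. Starting from the empty string and repeating, we obtain a computable $g\in L_b^{\omega}$ such that $\Phi(g)$ is total, and hence computable.

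*A point of $N_\Phi$ above $b$ gives a contradiction.* Choose $x\in N_\Phi$ with $x>b$, and a closed $\mathcal C\supseteq\Phi(\mathcal E_{L_x})$ with no computable member. Each $g{\restriction}k$ extends to an enumeration of $L_x$, so each $\Phi(g{\restriction}k)$ extends to a member of $\mathcal C$. Since $\mathcal C$ is closed, it contains the computable function $\Phi(g)$, a contradiction. ∎

**Remark.** A generic *subset of $\omega$* would not work, as observed in [SS]. Such a set $A$ is immune, so the injections $\omega\to A$ form a closed problem of nonzero degree below $\mathcal E_A$. Cuts work because every interval contains a point $b$ whose cut is computable, is the union of the cuts below it, and is contained in all the cuts above it.

## 4. Proof of (C)

For a finite or infinite sequence $g$ of natural numbers, let $A_g=\omega^2\setminus\operatorname{graph}g$. If $g\in\omega^\omega$, then $A_g$ is cototal, because
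$$(n,m)\in A_g\iff \exists m'\ne m\ \,(n,m')\in\overline{A_g}.$$
By (A), the degree of $\mathcal E_{A_g}$ is compact. So (C) follows from the next statement.

**Proposition 2.** *For comeagerly many $g\in\omega^\omega$, the set $A_g$ is quasiminimal.*

*Proof.* Only countably many $g$ have $A_g$ c.e. It therefore suffices to show, for each enumeration operator $\Gamma$, that
$$M_\Gamma=\{g\in\omega^\omega:\Gamma(A_g)\text{ is the graph of a noncomputable total function}\}$$
is nowhere dense. Suppose that it is dense in $[\sigma]$.

For each finite $D\subseteq A_\sigma$, the set $\{g\in[\sigma]:D\subseteq A_g\}$ is open and nonempty, so it meets $M_\Gamma$. Any two elements of $\Gamma(A_\sigma)$ lie in $\Gamma(D)$ for one such $D$, and hence in the graph of one function. Thus $\Gamma(A_\sigma)$ is the graph of a partial function. It is c.e. because $A_\sigma$ is cofinite.

Take $g\in M_\Gamma\cap[\sigma]$. Since $A_g\subseteq A_\sigma$, this partial computable function extends the total function with graph $\Gamma(A_g)$. The latter is therefore computable, a contradiction. ∎

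## 5. Proof of (D)

Let $\mathcal D=\mathrm{DNR}_2$, the set of $f\in2^\omega$ such that $f(e)\ne\varphi_e(e)$ whenever $\varphi_e(e)$ converges. It is nonempty, has no computable member, and is the set of paths through a computable binary tree $T$. So its degree is closed and nonzero.

Write $\mathcal D_\sigma=\mathcal D\cap[\sigma]$. Whenever $\mathcal D_\sigma\neq\emptyset$, overwriting the first $|\sigma|$ values by $\sigma$ shows that $\mathcal D_\sigma\le_s\mathcal D$.

*The degree bounds no nonzero degree of enumerability.* Suppose that $\Phi$ maps $\mathcal D$ into $\mathcal E_A$. Then $n\in A$ exactly when the tree $\{\sigma\in T:n\notin\operatorname{ran}\Phi(\sigma)\}$ has no infinite path. By König's lemma, this holds exactly when one of its levels is empty. These binary trees are uniformly computable, so $A$ is c.e.

*The degree is meet-irreducible.* The meet of the degrees of $\mathcal P$ and $\mathcal Q$ is represented by $0^\frown\mathcal P\cup1^\frown\mathcal Q$. If $\Phi$ maps $\mathcal D$ into this set, then the first output digit is constant on some nonempty $\mathcal D_\sigma$. So one of $\mathcal P,\mathcal Q$ reduces to $\mathcal D_\sigma$, and hence to $\mathcal D$.

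*The degree is not countable.* Suppose that $\mathcal D\equiv_s\mathcal P$ with $\mathcal P$ countable, and let $\Phi$ map $\mathcal D$ into $\mathcal P$. The fibres of this map are countably many closed sets covering $\mathcal D$. By the Baire category theorem, $\Phi$ has a constant value $h\in\mathcal P$ on some nonempty $\mathcal D_\sigma$. Then
$$\mathcal E_{\operatorname{graph}h}\equiv_s\{h\}\le_s\mathcal D_\sigma\le_s\mathcal D.$$
As shown above, this makes $\operatorname{graph}h$ c.e., so $h$ is computable. Thus $\mathcal P$ has degree zero, a contradiction. ∎
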